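\documentclass[11pt]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uX}{\mathrm{X}}
\newcommand{\uY}{\mathrm{Y}}
\newcommand{\uZ}{\mathrm{Z}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\uW}{\mathrm{W}}
\newcommand{\uL}{\mathrm{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[The structure theorem for stationary actions]{A short proof of the Furstenberg--Zimmer structure theorem for stationary actions}
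\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Edeko's theorem that every extension of stationary
  actions of a locally compact second countable group splits into a weakly mixing extension and a
  relatively measure-preserving distal extension. Stationarity enters through a single application
  of Pythagoras' theorem.
\end{abstract}

\maketitle

A structure theorem describes a dynamical system through a chain of factors in which every link is
of a simple kind. The model for such results in ergodic theory is due to Furstenberg \cite{Fur77}
and Zimmer \cite{Zim76a,Zim76b}. It needs only two kinds of links, the isometric and the weakly
mixing ones. Systems that are reached from a point by isometric links and limits are called
\emph{distal}.

\begin{theorem*}[Furstenberg--Zimmer]
  Every measure-preserving action has a distal factor over which it is weakly mixing.
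\end{theorem*}

A nonamenable group can act on a compact space without preserving any probability measure. The usual
substitute is a \emph{stationary} measure, one that is preserved on average by the steps of a random
walk. For countable groups, Bj\"orklund \cite[Section 3]{Bjo14} gave a direct proof that an ergodic
stationary action fails to be weakly mixing precisely when it has a nontrivial measure-preserving
factor with discrete spectrum. He notes that this can also be extracted from work of Furstenberg and
Glasner \cite{FG10}. Edeko \cite{Ede22} then obtained the full structure theorem.

\begin{theorem*}[Edeko]
  Every stationary action has a measure-preserving distal factor over which it is weakly mixing.
\end{theorem*}

The purpose of this article is to give a short proof of the general form of this result, see
Theorem~\ref{thm:main}. As in \cite{Ede22}, the group is locally compact and second countable, the
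support of the step distribution only has to generate a dense subgroup, the base is an arbitrary
stationary action, and nothing is assumed to be ergodic.

The proof in \cite{Ede22} first builds continuous compact models. It then develops a structure
theory for relatively measure-preserving extensions from the spectral theorem for
Kaplansky--Hilbert modules \cite{EHK21}. Finally, it maps the given action into a continuous Hilbert
bundle and shows, by a computation with Radon--Nikodym derivatives, that stationary measures on such
bundles are relatively invariant. We need none of these tools. Our argument rests on the following
observation (see Lemma~\ref{lem:key}).

\begin{lemma*}
  In a stationary action, the conditional expectation of a bounded invariant function onto any
  factor is invariant.
\end{lemma*}

We apply this to the invariant functions $k(x,y)$ that obstruct weak mixing. The functions
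$x \mapsto \int k(x,y)h(y)\,\ud y$, for all such $k$ at once, span an algebra and so define a
factor. One use of the lemma shows that this factor is relatively measure-preserving, and a second
use, together with the ordinary spectral theorem, shows that it is isometric.

Several of the ingredients have a history. The lemma is a variant of the known fact that harmonic
functions on a stationary space are invariant, which Bj\"orklund \cite[Section 2]{Bjo14} already
applies to a partial integral of an invariant function. Our products of kernels are the counterpart
of the tensor powers in \cite[Section 3]{Bjo14} and \cite[Section 5]{Ede22}. Producing finitely
generated modules from invariant kernels, and iterating transfinitely, is the classical method of
\cite{Fur77,Zim76a,Zim76b,FK78}; see \cite[Chapter 9]{Gla03}, and \cite[Section 2]{AL09} for a
nonsingular base. Our contribution is to combine these so that the argument never leaves the given
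action and its joinings. According to \cite{Ede22}, Bader and Vigder found essentially the same
theorem by other methods. We know of no written account of their proof and so cannot compare with it.

\textbf{Organization.} Section~\ref{sec:ext} contains the definitions and two routine lemmas. The
core of the proof is the dichotomy in Section~\ref{sec:dich}, which Section~\ref{sec:main} iterates.
For completeness, Appendix~\ref{sec:app} proves two classical facts about measurable actions, both
trivial for countable groups. Beyond these we use only textbook measure theory and the spectral
theorem for a bounded self-adjoint operator.

\textbf{Terminology \& assumptions.} Throughout, $G$ is a locally compact second countable group and
$m$ is a Borel probability measure on $G$ whose support generates a dense subgroup. Probability
spaces are standard and are written $\uX = (X,\mu)$, $\uY = (Y,\nu)$, $\uZ = (Z,\zeta)$. Actions are
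jointly measurable and \textbf{nonsingular}, i.e., $g_*\mu$ is equivalent to $\mu$ for all $g \in G$.
Hence $T_g f := f\circ g$ is defined on equivalence classes of measurable functions and respects both
almost everywhere convergence and convergence in measure. A function $f$ is \textbf{invariant} if
$T_g f = f$ for all $g\in G$. As in \cite[Section 4]{Ede22}, a \textbf{stationary} action is a
nonsingular action with $\int_G g_*\mu \,\ud m(g) = \mu$. An \textbf{extension}
$\pi\colon \uX \to \uZ$ is a measure-preserving map such that, for each $g \in G$, one has
$\pi(gx) = g\pi(x)$ almost everywhere. We then call $\uZ$ a \textbf{factor} of $\uX$ and regard
$\uL^p(\uZ)$ as a subspace of $\uL^p(\uX)$. Factors of $\uX$ with the same $\uL^2$-space are
identified. Factors of stationary actions are stationary. Functions are real-valued; the statements
for complex scalars follow by complexifying the modules that we construct.

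\section{Extensions of nonsingular actions}\label{sec:ext}

In this section, we recall the kinds of extensions that occur in the structure theorem. Let
$\pi\colon \uX\to\uZ$ be an extension and let $\mu = \int_Z \mu_z \,\ud\zeta(z)$ be the
disintegration of $\mu$ into probability measures on the fibers of $\pi$. The conditional
expectation onto $\uZ$ is $(\E_\uZ f)(z) = \int f \,\ud\mu_z$, and we put
\[
  \uL^2(\uX|\uZ) := \{ f\in \uL^2(\uX) \mid \E_\uZ(f^2) \in \uL^\infty(\uZ)\}.
\]
Given a second extension $\uY\to\uZ$, the \textbf{relatively independent joining}
$\uX\times_\uZ\uY$ is the space $X\times Y$ with the diagonal action and the measure
\[
  \mu\otimes_\uZ\nu := \int_Z \mu_z\otimes\nu_z \,\ud\zeta(z)
  = \int_X \delta_x\otimes\nu_{\pi(x)} \,\ud\mu(x).
\]
On this space, $\E_\uX$ integrates out the variable $y$ against $\nu_{\pi(x)}$, and $\E_\uY$ is
described symmetrically. In particular, $\E_\uX h = \E_\uZ h$ for $h\in\uL^1(\uY)$.

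\begin{definition}
  An extension $\pi\colon\uX\to\uZ$ is called
  \begin{enumerate}[label=(\roman*)]
    \item \textbf{relatively measure-preserving} if, for each $g\in G$, one has
    $g_*\mu_z = \mu_{gz}$ for almost every $z$;
    \item \textbf{ergodic} if all invariant functions in $\uL^\infty(\uX)$ lie in $\uL^\infty(\uZ)$;
    \item \textbf{weakly mixing} if $\uX\times_\uZ\uY\to\uZ$ is ergodic whenever $\uY\to\uZ$ is
    ergodic and relatively measure-preserving;
    \item \textbf{isometric} if the union of the finitely generated $G$-invariant
    $\uL^\infty(\uZ)$-submodules of $\uL^\infty(\uX)$ is dense in $\uL^2(\uX)$;
    \item \textbf{distal} if there is an increasing family of factors $(\uX_\eta)_{\eta\le\eta_0}$,
    indexed by ordinals, such that $\uX_0 = \uZ$, $\uX_{\eta_0} = \uX$, each
    $\uX_{\eta+1}\to\uX_\eta$ is isometric, and for limit ordinals $\eta$ the factor $\uX_\eta$ is
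    the projective limit of the earlier ones, i.e., $\bigcup_{\sigma<\eta}\uL^\infty(\uX_\sigma)$ is
    dense in $\uL^2(\uX_\eta)$.
  \end{enumerate}
\end{definition}

An extension $\uX \to \uZ$ is relatively measure-preserving if and only if
\begin{equation}\label{eq:rmp}
  \E_\uZ T_g f = T_g \E_\uZ f \qquad \text{for all } g\in G
\end{equation}
holds for every $f\in\uL^\infty(\uX)$. Indeed, at a point $z$ the two sides are the integrals of $f$
against $g_*\mu_z$ and $\mu_{gz}$, and countably many functions suffice to distinguish measures. In
this case \eqref{eq:rmp} also holds for all measurable $f\ge0$, so $\uL^2(\uX|\uZ)$ is $G$-invariant.

\begin{lemma}\label{lem:joining}
  Let $\pi\colon \uX\to\uZ$ be an extension and let $\uY\to\uZ$ be relatively measure-preserving.
  Then $\uX\times_\uZ\uY$ is nonsingular and relatively measure-preserving over $\uX$. It is
  stationary if $\uX$ is, and it is relatively measure-preserving over $\uZ$ if $\uX$ is.
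\end{lemma}

\begin{proof}
  For $g\in G$ and almost every $x$ we have
  $g_*(\delta_x\otimes\nu_{\pi(x)}) = \delta_{gx}\otimes\nu_{\pi(gx)}$. Integrating gives
  \[
    g_*(\mu\otimes_\uZ\nu) = \int_X \delta_x\otimes\nu_{\pi(x)} \,\ud (g_*\mu)(x).
  \]
  These two identities prove all claims but the last, which holds because the fiber measures over
  $\uZ$ are $\mu_z\otimes\nu_z$.
\end{proof}

\begin{lemma}\label{lem:generate}
  Let $\pi\colon\uX\to\uZ$ be an extension and $\calA\subset\uL^\infty(\uX)$ a $G$-invariant
  subalgebra containing $\uL^\infty(\uZ)$. Then there is an intermediate extension
  $\uX\to\uV\to\uZ$ such that $\calA$ is a dense subspace of $\uL^2(\uV)$. If \eqref{eq:rmp} holds
  for all $f\in\calA$, then $\uV\to\uZ$ is relatively measure-preserving.
\end{lemma}

\begin{proof}
  The $\sigma$-algebra generated by $\calA$ is $G$-invariant, so it comes from a factor $\uV$ by
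  Lemma~\ref{lem:classical}(ii). As $\pi$ is measurable for this $\sigma$-algebra, it factors through
  $\uV$. By the monotone class theorem, a subspace of $\uL^\infty(\uX)$ that contains $\calA$ and is
  closed under bounded almost everywhere convergence of sequences contains $\uL^\infty(\uV)$. Apply
  this to the bounded functions in the $\uL^2$-closure of $\calA$, and to the bounded functions that
  satisfy \eqref{eq:rmp}.
\end{proof}

\section{The relative Kronecker dichotomy for stationary actions}\label{sec:dich}

This section is devoted to the following result, which supplies one step of the distal tower.

\begin{theorem}\label{thm:dich}
  For every extension $\pi\colon\uX\to\uZ$ of stationary actions there is an intermediate extension
  $\uX\to\uZ^+\to\uZ$ with the following properties.
  \begin{enumerate}[label=(\alph*)]
    \item The extension $\uZ^+\to\uZ$ is relatively measure-preserving.
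    \item If $\uZ^+ = \uZ$, then $\pi$ is weakly mixing.
    \item The extension $\uZ^+\to\uZ$ is isometric.
  \end{enumerate}
\end{theorem}

We begin with the lemma from the introduction.

\begin{lemma}\label{lem:key}
  Let $\uW\to\uY$ be an extension of stationary actions and let $k\in\uL^\infty(\uW)$ be invariant.
  Then $u := \E_\uY k$ is invariant.
\end{lemma}

\begin{proof}
  The function $k-u$ is orthogonal to $\uL^2(\uY)$, which contains $u - T_gu$. Since $T_gk = k$,
  Pythagoras' theorem gives
  \[
    \|T_g(k-u)\|_2^2 = \|k-T_gu\|_2^2 = \|k-u\|_2^2 + \|u-T_gu\|_2^2 .
  \]
  By stationarity, the integral of the left-hand side against $m$ is $\|k-u\|_2^2$. Hence $T_gu = u$
  for $m$-almost every $g$. The stabilizer of $u$ is a closed subgroup by
  Lemma~\ref{lem:classical}(i), so it contains $\supp(m)$ and equals $G$.
\end{proof}

Next, we turn invariant functions on joinings into operators.

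\begin{construction}\label{con:kernel}
  Let $\pi\colon\uX\to\uZ$ be an extension. A \textbf{kernel on $\uX$} is a pair $(\uY,k)$ where
  $\uY\to\uZ$ is a relatively measure-preserving extension and $k$ is an invariant function on
  $\uX\times_\uZ\uY$ with $|k|\le1$. Its \textbf{operator} is the $\uL^\infty(\uZ)$-linear
  contraction
  \[
    K\colon\uL^2(\uY)\to\uL^2(\uX), \qquad
    (Kh)(x) := \E_\uX(kh)(x) = \int_Y k(x,y)h(y)\,\ud\nu_{\pi(x)}(y).
  \]
  For $h\in\uL^2(\uY|\uZ)$ and $g\in G$ we have
  \begin{equation}\label{eq:K}
    Kh\in\uL^\infty(\uX) \qquad\text{and}\qquad T_gKh = KT_gh.
  \end{equation}
  The first claim follows from $(Kh)^2\le\E_\uZ(h^2)$. For the second, recall that
  $\uX\times_\uZ\uY\to\uX$ is relatively measure-preserving. Applying \eqref{eq:rmp} for this
  extension to the positive and negative parts of $kh$ gives
  $T_g\E_\uX(kh) = \E_\uX T_g(kh) = \E_\uX(k\,T_gh)$.
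\end{construction}

The last preparation involves no dynamics. It is the Gram--Schmidt process, carried out in all fibers
at once.

\begin{lemma}\label{lem:finite}
  Let $K$ be the operator of a kernel $(\uY,k)$ and let $\eps>0$. Suppose that $H\subset\uL^2(\uY)$ is
  a closed $\uL^\infty(\uZ)$-submodule with $\|Kh\|_2^2\ge\eps\|h\|_2^2$ for all $h\in H$. Then the
  $\uL^\infty(\uZ)$-module $H\cap\uL^2(\uY|\uZ)$ is finitely generated.
\end{lemma}

\begin{proof}
  Write $(h|h') := \E_\uZ(hh')$ and $|h|_\uZ := (h|h)^{1/2}$. Starting from $H_1 := H$, we define
  closed submodules $H_n$ recursively. Take a dense sequence $(h_j)_j$ in $H_n$, let $C_j$ be the set
  of $z \in Z$ for which $j$ is the first index with $|h_j|_\uZ(z)>0$, and put
  \[
    B_n := \bigcup_j C_j, \qquad
    e_n := \sum_j \one_{C_j}\frac{h_j}{|h_j|_\uZ}, \qquad
    H_{n+1} := \{h\in H_n \mid (h|e_n) = 0\}.
  \]
  Then $|e_n|_\uZ = \one_{B_n}$, and $e_n\in H_n$ because it is an $\uL^2$-limit of finite
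  $\uL^\infty(\uZ)$-linear combinations of the $h_j$. Every element of $H_n$ vanishes over the
  complement of $B_n$, so the sets $B_n$ decrease up to nullsets. If $h\in H_n\cap\uL^2(\uY|\uZ)$,
  then $(h|e_n)$ is bounded and $h-(h|e_n)e_n\in H_{n+1}\cap\uL^2(\uY|\uZ)$. Thus
  $e_1,\dots,e_{n-1}$ generate $H\cap\uL^2(\uY|\uZ)$ as soon as $H_n = \{0\}$.

  For almost every $z\in B_n$, the functions $e_1,\dots,e_n$ are orthonormal in $\uL^2(\nu_z)$.
  Bessel's inequality for $k(x,\cdot)$ therefore gives $\sum_{i\le n}(Ke_i)^2\le1$ almost everywhere
  over $B_n$, and so
  \[
    n\eps\,\zeta(B_n) = \eps\sum_{i\le n}\|\one_{B_n}e_i\|_2^2
    \le \sum_{i\le n}\|\one_{B_n}Ke_i\|_2^2 \le \zeta(B_n).
  \]
  For $n>1/\eps$ this forces $\zeta(B_n) = 0$, i.e., $H_n = \{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
  Let $\calA\subset\uL^\infty(\uX)$ be the linear span of all functions $Kh$, where $K$ is the operator
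  of a kernel $(\uY,k)$ on $\uX$ and $h\in\uL^\infty(\uY)$. This space is $G$-invariant by
  \eqref{eq:K}, and the kernel $(\uZ,\one)$ shows that it contains $\uL^\infty(\uZ)$. It is an algebra
  because $K_1h_1\cdot K_2h_2 = Kh$ for
  \[
    \uY = \uY_1\times_\uZ\uY_2, \qquad k(x,y_1,y_2) = k_1(x,y_1)k_2(x,y_2), \qquad
    h(y_1,y_2) = h_1(y_1)h_2(y_2).
  \]
  Let $\uZ^+$ be the intermediate factor that Lemma~\ref{lem:generate} associates with $\calA$.

  \medskip
  (a) Let $(\uY,k)$ be a kernel on $\uX$. The joining $\uX\times_\uZ\uY$ is stationary by
  Lemma~\ref{lem:joining}, so $u := \E_\uY k$ is invariant by Lemma~\ref{lem:key}. The tower property
  of conditional expectations gives
  \begin{equation}\label{eq:u}
    \E_\uZ(Kh) = \E_\uZ(kh) = \E_\uZ(uh) \qquad \text{for all } h\in\uL^\infty(\uY).
  \end{equation}
  Since $\uY\to\uZ$ is relatively measure-preserving, it follows that
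  \[
    \E_\uZ(T_gKh) = \E_\uZ(KT_gh) = \E_\uZ(u\,T_gh) = \E_\uZ T_g(uh) = T_g\E_\uZ(uh) = T_g\E_\uZ(Kh).
  \]
  So \eqref{eq:rmp} holds on $\calA$, and Lemma~\ref{lem:generate} yields (a).

  \medskip
  (b) Suppose that $\uZ^+ = \uZ$, and let $(\uY,k)$ and $u$ be as above. For $h\in\uL^\infty(\uY)$ we
  now have $Kh\in\uL^\infty(\uZ)$, so \eqref{eq:u} gives
  \[
    \E_\uX(kh) = Kh = \E_\uZ(Kh) = \E_\uZ(uh) = \E_\uX(uh).
  \]
  Hence $k-u$ is orthogonal to all products $f(x)h(y)$ of bounded functions, and therefore $k = u$. Up
  to scaling, $k$ is an arbitrary bounded invariant function on $\uX\times_\uZ\uY$. If $\uY\to\uZ$ is
  ergodic, the invariant function $u$ lies in $\uL^\infty(\uZ)$, so $\uX\times_\uZ\uY\to\uZ$ is ergodic.

  \medskip
  (c) Let $E$ be the $\uL^2$-closure of the union of the finitely generated $G$-invariant
  $\uL^\infty(\uZ)$-submodules of $\uL^\infty(\uZ^+)$. A sum of two such modules is another one, so $E$
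  is a linear subspace. As $\calA$ is dense in $\uL^2(\uZ^+)$, it suffices to show that $E$ contains
  the range of the operator $K$ of any kernel $(\uY,k)$ on $\uX$. Note that this range lies in
  $\uL^2(\uZ^+)$ by continuity.

  By Fubini's theorem, $A := K^*K$ is the fiberwise integral operator on $\uL^2(\uY)$ given by
  \[
    a(y,y') := \int_X k(x,y)k(x,y')\,\ud\mu_z(x),
  \]
  where $z$ is the common image of $y$ and $y'$ in $Z$. This function is the conditional expectation
  onto $\uY\times_\uZ\uY$ of the invariant function $k(x,y)k(x,y')$ on the stationary joining
  $\uX\times_\uZ(\uY\times_\uZ\uY)$. By Lemma~\ref{lem:key} it is invariant. Thus $(\uY,a)$ is a kernel
  on $\uY$ with operator $A$. By \eqref{eq:K}, every polynomial in $A$ preserves $\uL^2(\uY|\uZ)$ and
  commutes there with each $T_g$.

  For $0<\eps<1$, consider the spectral projection $P_\eps := \one_{(\eps,1]}(A)$, its range $H_\eps$,
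  and $N_\eps := H_\eps\cap\uL^2(\uY|\uZ)$. Choose polynomials $p_n$ that converge boundedly and
  pointwise to $\one_{(\eps,1]}$ on $[0,1]$. Since $0 \le A \le \mathrm{Id}$, the spectral theorem gives
  $p_n(A)\to P_\eps$ strongly. In particular, $H_\eps$ is a closed $\uL^\infty(\uZ)$-submodule. For
  $h\in N_\eps$ we have $T_gh\in\uL^2(\uY|\uZ)$ and, with limits in measure,
  \[
    T_gh = \lim_{n\to\infty} T_g\,p_n(A)h = \lim_{n\to\infty} p_n(A)T_gh = P_\eps T_gh.
  \]
  So $N_\eps$ is $G$-invariant. It is finitely generated by Lemma~\ref{lem:finite}, because
  $\|Kh\|_2^2 = \langle Ah,h\rangle\ge\eps\|h\|_2^2$ on $H_\eps$. By \eqref{eq:K}, $KN_\eps$ is then a
  finitely generated $G$-invariant submodule of $\uL^\infty(\uZ^+)$, whence $KN_\eps\subset E$.

  Finally, $N_\eps$ is dense in $H_\eps$, as one sees by multiplying $h\in H_\eps$ by the indicators of
  the sets $\{\E_\uZ(h^2)\le n\}$. Hence $KH_\eps\subset E$. As $\eps\to0$, the projections $P_\eps$
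  converge strongly to the projection onto $(\ker A)^\perp = (\ker K)^\perp$. Therefore
  $Kh = \lim_{\eps\to0}KP_\eps h\in E$ for every $h\in\uL^2(\uY)$.
\end{proof}

\section{Structure theorem for stationary actions}\label{sec:main}

It remains to iterate the passage from $\uZ$ to $\uZ^+$. The result is the main theorem of
\cite[Section 6]{Ede22}.

\begin{theorem}\label{thm:main}
  Every extension $\pi\colon\uX\to\uZ$ of stationary $(G,m)$-actions admits a factorization
  \[
    \xymatrix{
      \uX \ar[rd]_-{\alpha} \ar[rr]^-{\pi} && \uZ \\
      & \uX_\ud \ar[ru]_-{\beta} &
    }
  \]
  in which $\alpha$ is weakly mixing and $\beta$ is distal and relatively measure-preserving.
\end{theorem}

When $\uZ$ is a point, we recover the statement from the introduction.

\begin{corollary}
  Every stationary $(G,m)$-action has a measure-preserving distal factor over which it is weakly
  mixing.
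\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We define factors $\uX_\eta$ of $\uX$ for all countable ordinals $\eta$. Put $\uX_0 := \uZ$, and let
  $\uX_{\eta+1} := \uX_\eta^+$ be obtained by applying Theorem~\ref{thm:dich} to $\uX\to\uX_\eta$. For a
  limit ordinal $\eta$, let $\uX_\eta$ be the factor that Lemma~\ref{lem:generate} associates with the
  algebra $\bigcup_{\sigma<\eta}\uL^\infty(\uX_\sigma)$.

  Each $\uX_\eta\to\uZ$ is distal by Theorem~\ref{thm:dich}(c). By induction it is also relatively
  measure-preserving. At successor steps this follows from Theorem~\ref{thm:dich}(a), the criterion
  \eqref{eq:rmp}, and $\E_\uZ = \E_\uZ\E_{\uX_\eta}$. At limit steps it is part of
  Lemma~\ref{lem:generate}.

  The spaces $\uL^2(\uX_\eta)$ form an increasing chain of closed subspaces of the separable Hilbert
  space $\uL^2(\uX)$, so they cannot grow at each of uncountably many steps. Hence
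  $\uX_{\eta_0}^+ = \uX_{\eta_0}$ for some $\eta_0$. By Theorem~\ref{thm:dich}(b), $\uX$ is weakly mixing
  over $\uX_\ud := \uX_{\eta_0}$.
\end{proof}

\begin{remark}
  The proof of Theorem~\ref{thm:dich}(b) shows that for every relatively measure-preserving extension
  $\uY\to\uX_\ud$, ergodic or not, all bounded invariant functions on $\uX\times_{\uX_\ud}\uY$ come from
  $\uY$. In \cite[Section 5]{Ede22} it is also shown that a weakly mixing extension has no nontrivial
  isometric, relatively measure-preserving intermediate extension. The structure theorem does not use
  this converse, and we have not reproved it.
\end{remark}

\appendix
\section{Stabilizers and point realizations}\label{sec:app}

Both parts of the following lemma are classical; the second is a case of Mackey's point realization
theorem \cite{Mac62}. We prove them by the standard device of viewing a function along orbits.

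\begin{lemma}\label{lem:classical}
  Let $G\curvearrowright\uX$ be a nonsingular action.
  \begin{enumerate}[label=(\roman*)]
    \item For $f\in\uL^\infty(\uX)$, the subgroup $\{g\in G\mid T_gf = f\}$ is closed.
    \item If a sub-$\sigma$-algebra $\calF$ is $G$-invariant modulo nullsets, then there is a factor
    $\uV$ of $\uX$ with $\uL^2(\uV) = \uL^2(X,\calF,\mu)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a probability measure $\lambda$ on $G$ that is equivalent to Haar measure, and let $\Omega$ be
  the Polish space of $[0,1]$-valued elements of $\uL^1(G,\lambda)$. Its topology is that of local
  $\uL^1$-convergence for Haar measure, so left and right translations act continuously on it. A Borel
  function $f\colon X\to[0,1]$ defines a map
  \[
    \phi\colon X\to\Omega, \qquad \phi(x)(s) := f(sx),
  \]
  which is Borel by Fubini's theorem.

  (i) We may assume that $0\le f\le1$. The function
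  \[
    D(g) := \int_X\int_G |f(gsx)-f(sx)|\,\ud\lambda(s)\,\ud\mu(x)
    = \int_G \|T_s(T_gf-f)\|_1\,\ud\lambda(s)
  \]
  is continuous, by the continuity of left translations and dominated convergence. By nonsingularity,
  its zero set is the stabilizer of $f$.

  (ii) Choose $f$ so that it generates $\calF$ modulo nullsets. The map $\phi$ is equivariant for the
  action $(g\omega)(s) := \omega(sg)$ on $\Omega$, so $\uV := (\Omega,\phi_*\mu)$ is a factor of $\uX$.
  The Borel sets of $\Omega$ are generated by the continuous linear functionals on $\uL^1(G,\lambda)$.
  Hence the $\sigma$-algebra of this factor is generated by the functions
  \[
    f_\psi := \int_G \psi(s)\,T_sf\,\ud\lambda(s), \qquad \psi\in\uL^\infty(G,\lambda).
  \]
  They lie in the closed subspace $\uL^2(X,\calF,\mu)$ because every $T_sf$ does. Conversely, if
  $v \in \uL^2(\uX)$ is orthogonal to $\uL^2(\uV)$, then $\langle f_\psi,v\rangle = 0$ for all $\psi$, so
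  $\langle T_sf,v\rangle = 0$ for almost every $s$. Letting $v$ run through a countable dense subset of
  $\uL^2(\uV)^\perp$, we find an $s$ with $T_sf\in\uL^\infty(\uV)$. Since $\uL^\infty(\uV)$ is
  $G$-invariant, it contains $f$.
\end{proof}

\end{document}
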